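\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cone}{\mathcal C}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title{Fluctuations of the Number of Nucleation Centers in the Bernoulli Matching
Model of Random Sequence Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the limit law of the number of nucleation centers of the terraces in the
Bernoulli Matching model. For sequences of length $n$ we prove the order $n^2$ formula
of Majumdar, Mallick and Nechaev for the mean, compute a correction of order $n^{4/3}$,
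and show that the fluctuations are Gaussian with the anomalous width $n^{7/6}$. The
results are uniform in the alphabet size $c$ and give a crossover from Poissonian to
anomalous variance at $n\sim c^{7/2}$. For fixed $c$ we also obtain the joint limit law
of the numbers of centers in different regions.
\end{abstract}

\maketitle

\section{Introduction: nucleation centers in the Bernoulli Matching model}
\label{sect:intro}

A basic measure of the similarity of two sequences is the length of their Longest Common
Subsequence (LCS). For prefixes of lengths $i$ and $j$ it obeys
\be
L_{i,j}=\max\left[L_{i-1,j},\,L_{i,j-1},\,L_{i-1,j-1}+\eta_{i,j}\right],
\qquad L_{i,0}=L_{0,j}=0,
\label{rec}
\ee
where $\eta_{i,j}$ indicates a match of the letters at positions $i$ and $j$. For random
words over $c$ letters these indicators are dependent. The Bernoulli Matching (BM) model
\cite{Monvel} replaces them by independent variables, equal to $1$ with probability
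$p=1/c$. We allow any $p\in(0,1)$ and write $q=1-p$, $s=\sqrt p$, and $L(P)=L_{x,y}$ for
$P=(x,y)$.

The length itself is well understood. Sepp\"al\"ainen \cite{Seppa} found its leading
behavior $\ell(P)$. Majumdar and Nechaev \cite{MN} showed that
$L(P)\approx\ell(P)+\sigma(P)\chi$, where $\chi$ has the GUE Tracy--Widom distribution
$F_{\rm TW}$ \cite{TW}, with mean $\la\chi\ra=-1.7711\dots$ In the cone
$\Cone=\{px<y<x/p\}$,
\be
\ell(P)=\frac{2\sqrt{pxy}-p(x+y)}{q},\qquad
\sigma(P)^3=\frac{s(\sqrt x-s\sqrt y)^2(\sqrt y-s\sqrt x)^2}{q^3\sqrt{xy}},
\label{shape}
\ee
while outside it $\ell=\min(x,y)$ and we put $\sigma=0$. Priezzhev and Sch\"utz
\cite{PS} obtained the exact distribution at finite size. Stationary versions of the
model were studied in \cite{BEGG,CG}, and further fluctuation results appear in
\cite{GO}.

Much less is known about the terraces formed by the surface $L_{i,j}$. Call the site
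$(i,j)$ {\it free} if $L_{i-1,j}=L_{i,j-1}=L_{i-1,j-1}$. A free site with
$\eta_{i,j}=1$ is a {\it corner}, or nucleation center of a terrace. A free site with
$\eta_{i,j}=0$ is {\it empty}. Let $N_c$ be the number of corners in the $n\times n$
square. Majumdar, Mallick and Nechaev \cite{MMN} treated the level lines as a 5--vertex
model on a cylinder and applied the Bethe ansatz. Assuming local equilibrium in the
plane, they obtained the density of corners in $\Cone$ and their mean number:
\be
\rho_c(x,y)=\frac{p}{q^2}\,\frac{(\sqrt x-s\sqrt y)(\sqrt y-s\sqrt x)}{\sqrt{xy}},
\qquad \la N_c\ra\approx A n^2,\quad A=\frac{p(1-s)^3(3+s)}{3q^2}.
\label{mmn}
\ee
To our knowledge, the corrections to \eq{mmn}, the order of the variance of $N_c$ and its
limit law have not been determined since. We obtain all three.

Let $\mathcal A(u)$ be the stationary Airy$_2$ process \cite{PrSp}. Define
\be
\mathcal I=\int_{-\infty}^{\infty}\Cov\big(\mathcal A(0),\mathcal A(u)\big)\,du,\qquad
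J_\gamma=\int_s^1\big[w(w-s)(1-sw)\big]^\gamma dw,
\ee
\be
B=-4\la\chi\ra\,\frac{p^{7/6}}{q^2}\,J_{2/3},\qquad
V=8\,\mathcal I\,\frac{p^{13/6}}{q^4}\,J_{5/3}.
\label{BV}
\ee
The universal constant $\mathcal I$ is finite and positive.

\begin{theorem}\label{th1}
Fix $p_0<1$. For every $\eps>0$, uniformly in $0<p\le p_0$,
\be
\la N_c\ra=An^2+Bn^{4/3}+O(p\,n^{1+\eps}).
\label{mean}
\ee
If $p=p_n\le p_0$ is any sequence with $pn^2\to\infty$, then
\be
\Var(N_c)=(1+o(1))\big(pn^2+Vn^{7/3}\big),\qquad
\frac{N_c-An^2-Bn^{4/3}}{\sqrt{pn^2+Vn^{7/3}}}\to\mathcal N(0,1)
\quad\text{in distribution.}
\label{clt}
\ee
\end{theorem}

For a fixed alphabet the fluctuations are thus of order $n^{7/6}$, whereas a sum of $n^2$
weakly dependent indicators would give order $n$. For $c\to\infty$ we have
$J_{5/3}\to3/13$, so that
\be
\frac{\Var(N_c)}{\la N_c\ra}=(1+o(1))
\left[1+\frac{24\,\mathcal I}{13}\Big(\frac{n}{c^{7/2}}\Big)^{1/3}\right].
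\label{fano}
\ee
The Poisson picture of the corners at large $c$ \cite{MN,MMN} therefore gives the correct
variance precisely when $n\ll c^{7/2}$.

The second result describes the fluctuations in space. Let $\mathcal L$ be the directed
landscape \cite{DOV}. For $R>0$ put $\mathfrak h(u,R)=\mathcal L(0,0;uR,R)+u^2R$. At
fixed $R$ this process has the law of $R^{1/3}\mathcal A(R^{1/3}u)$. Set
\be
K(R,R')=\int_{-\infty}^{\infty}\Cov\big(\mathfrak h(0,R),\mathfrak h(u,R')\big)\,du,
\qquad\text{so that}\quad K(R,R)=R^{1/3}\mathcal I .
\ee
The half-line of slope $\kappa$ leaves the rectangle $[0,x]\times[0,y]$ at the abscissa
$R(\kappa)=\min(x,y/\kappa)$. The boundary length per unit slope is $\nu(\kappa)=x$ for
$\kappa<y/x$ and $\nu(\kappa)=y/\kappa^2$ for $\kappa>y/x$.

\begin{theorem}\label{th2}
Fix $p$, and for $x,y>0$ let $N_c(x,y)$ count the corners in $[1,xn]\times[1,yn]$. With
$\rho_c=0$ outside $\Cone$, for every $\eps>0$,
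\be
\la N_c(x,y)\ra=n^2\!\int_0^x\!\!\int_0^y\!\rho_c
-n^{4/3}\,\frac pq\la\chi\ra\left[\int_0^x\!\sigma(u,y)\,du+\int_0^y\!\sigma(x,u)\,du\right]
+O(n^{1+\eps}).
\label{mean2}
\ee
The finite-dimensional distributions of $n^{-7/6}[N_c(x,y)-\la N_c(x,y)\ra]$ converge to
those of a centered Gaussian field. Its covariance at $(x,y)$ and $(x',y')$ is
\be
\frac{2p^{13/6}}{q^4}\int_p^{1/p}\kappa^{1/3}
\big[(\sqrt\kappa-s)(1-s\sqrt\kappa)\big]^{5/3}\,\nu\,\nu'\,K(R,R')\,d\kappa,
\label{field}
\ee
where $\nu',R'$ refer to the second rectangle. The field is asymptotically independent of
$[L(P)-\ell(P)]/\sigma(P)$ at $P=(\lfloor xn\rfloor,\lfloor yn\rfloor)$, for any fixed
$(x,y)\in\Cone$.
\end{theorem}

The exponent has a simple heuristic explanation. We shall see that $N_c$ is governed by
the sum of the heights along the boundary of the square. This boundary consists of about
$n^{1/3}$ weakly dependent pieces of length $n^{2/3}$. Each piece contributes a
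fluctuation of order $n$, and the total is of order $n\cdot n^{1/6}$.

The closest rigorous results concern spatial averages of continuum models. Pu \cite{Pu}
proved central limit theorems for the Airy$_1$ and Airy$_2$ processes using Newman's
method for associated variables \cite{Newman}, which we also use. Related theorems hold
for the flat Kardar--Parisi--Zhang (KPZ) fixed point \cite{ChenPu} and for the KPZ
equation \cite{GuPu,BCW}. In these works the window grows while the time stays fixed.
Here the window is as large as the system, and convergence to the Airy process gives no
control at such distances. The main step of our proof is a covariance bound on the
lattice that holds up to macroscopic separations, uniformly in $p$ (Lemma~\ref{lem:cov}).

The paper is organized as follows. Section~\ref{sect:exact} expresses the number of
corners through the heights and recalls the mapping to a directed polymer.
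Section~\ref{sect:paths} bounds the moments and correlations of the heights.
Section~\ref{sect:lcs} gives the expected length and the two-point limit. The theorems
are proved in section~\ref{sect:corners}, and section~\ref{sect:concl} lists some open
questions.

\section{Bernoulli Matching as a 5--vertex model: exact relations}
\label{sect:exact}

\subsection{Counting the vertices}

Consider the rectangle $[1,m]\times[1,m']$, with $N_c$ corners and $N_e$ empty sites. Let
$\partial$ be the set of sites in its top row or right column, and put
\be
S=\sum_{P\in\partial}L(P),\qquad
M=\sum_{z}(\eta_z-p)\,\mathbf 1\{z\text{ is free}\}=qN_c-pN_e .
\ee
The horizontal and vertical increments of $L$ are $0$ or $1$. By \eq{rec}, the diagonal
increment $L_{i,j}-L_{i-1,j-1}$ is $0$ at an empty site and $1$ at every other site.
Summing along the diagonals gives $N_e=mm'-S$. Hence, in every configuration,
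\be
N_c=\frac pq\,(mm'-S)+\frac Mq .
\label{key}
\ee
Whether $z$ is free is decided by the $\eta$'s on earlier antidiagonals. The terms of $M$
are therefore martingale differences, so $\la M\ra=0$ and $\la M^2\ra\le p\,mm'$. Most of
the paper is devoted to $S$.

\subsection{The directed polymer}

The following mapping is that of \cite{RD,MN}. We need it simultaneously at all points, so
we give the proof.

\begin{lemma}\label{lem:map}
For $a,b\ge0$ let $G(a,b)=\min\{h\ge0:L_{a+h,b+h}\le h\}$. Then
\be
L_{x,y}\le h\iff G(x-h,y-h)\le h\qquad(0\le h\le\min(x,y)).
\label{map}
\ee
The function $G$ vanishes on the axes and satisfies
$G(a,b)=\max[G(a-1,b),G(a,b-1)]+w_{a,b}$, where the $w_{a,b}$ are independent and
$\Prob(w_{a,b}=j)=qp^j$ for $j\ge0$.
\end{lemma}

\begin{proof}
Since $h-L_{a+h,b+h}$ is nondecreasing, \eq{map} holds. Let
$h_0=\max[G(a-1,b),G(a,b-1)]$. At the site $(a+h,b+h)$ the first two entries of \eq{rec}
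are at most $h$ exactly when $h\ge h_0$. For $h_0\le h\le G(a,b)$ we have
$L_{a+h-1,b+h-1}=h$. Thus $G(a,b)$ is the first $h\ge h_0$ with $\eta_{a+h,b+h}=0$.
Compute the $G(a,b)$ in order of increasing $a+b$. Because $h_0\ge G(a-1,b-1)$, each step
reads only $\eta$'s that have not been read before. The run lengths $w_{a,b}$ are
therefore independent and geometric.
\end{proof}

Thus $G$ is the polymer energy studied by Johansson \cite{Joh}. The map
$P\mapsto(a,b)=(x-\ell,y-\ell)$ sends $\Cone$ onto the open quadrant. Its inverse is
$(x,y)=(a+g,b+g)$, with $g(a,b)=[p(a+b)+2s\sqrt{ab}\,]/q$. Through this map we regard
$x,y,\sigma$ as functions of $(a,b)$. Direct substitution gives
\be
x=\frac{(\sqrt a+s\sqrt b)^2}{q},\quad y=\frac{(\sqrt b+s\sqrt a)^2}{q},\quad
\sigma^3=\frac{s\,ab}{q\sqrt{xy}},\quad
\varrho:=\sqrt{\frac{ab}{xy}}=\frac1{1+\partial_ag+\partial_bg}.
\label{ab}
\ee
The fluctuation scale of $G$ is $\sigma_G=\sigma/\varrho$.

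\subsection{Parametrization of the directions}

From now on $p\le p_0$, $n$ is large, and all points lie in $[0,Tn]^2$. The constants
$T\ge1$ and $\eps\in(0,1)$ are arbitrary, and may be changed when a lemma is applied. The
letter $C$ denotes positive constants depending only on $p_0,T,\eps$, and $X\asymp Y$
means $X/C\le Y\le CX$. We write $\|X\|_k=\la|X|^k\ra^{1/k}$. For real $t$ let
\be
\psi(t)=\ln(1+se^t),\quad \alpha=\psi''(t),\quad\beta=\psi''(-t),\quad
\kappa(t)=\frac\alpha\beta=\Big(\frac{s+e^t}{1+se^t}\Big)^2,\quad
\omega=\frac{d\ln\kappa}{dt}=\frac{2qe^t}{(s+e^t)(1+se^t)} .
\ee
The slope $\kappa$ increases from $p$ to $1/p$. We have $\alpha,\beta\le1/4$ and
$\omega\le2$, and the logarithmic derivatives of $\alpha,\beta,\omega$ lie in $[-1,1]$.
Put
\be
\mu_P(t)=x\psi'(t)+y\psi'(-t),\qquad d_t(P)=-\mu_P'(t)=\beta y-\alpha x .
\ee
Then $\ell(P)=\inf_t\mu_P(t)$. For $P\in\Cone$ the minimum is attained at the point $t_P$
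where $\kappa=y/x$. There $x\alpha\omega=2\sigma^3$ and $e^{2t_P}=b/a$. Consequently
\be
|\mu_P'(u)|\asymp\sigma^3|u-t_P|,\qquad 0\le\mu_P(u)-\ell\le C\sigma^3(u-t_P)^2
\qquad(|u-t_P|\le T).
\label{quad}
\ee
When $\sigma$ is large, a bounded displacement of $P$ thus changes $t_P$ by
$O(\sigma^{-3})$, $\sigma$ by a bounded factor and $\ell$ by $O(1)$. This takes care of
rounding to lattice points.

Finally, for $y\le x$ and $w=\sqrt{y/x}>s$, Eq.~\eq{shape} gives $\ell\asymp xsw$,
$y-\ell\asymp x(w-s)^2$ and $\sigma^3\asymp\ell(y-\ell)/y$. Hence, for all $P$,
\be
\sigma^3\asymp\min\big[\ell,\ \min(x,y)-\ell\,\big].
\label{size}
\ee

\section{Analysis of the optimal paths}
\label{sect:paths}

Give weight $0$ to the steps $(1,0)$ and $(0,1)$, and weight $\eta_z$ to the diagonal step
ending at $z$. Let $L(u\to v)$ be the largest weight of a directed path from $u$ to $v$,
and call a maximizer a geodesic. Then $L(P)=L(0\to P)$. The graph is planar, so two paths
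can cross only at a common vertex.

\subsection{Stationary states and localization}

Put independent Bernoulli weights of mean $\psi'(t)$ on the edges of the horizontal axis,
and of mean $\psi'(-u)$ on those of the vertical axis. Couple them monotonically in $t$
and $u$. The largest weight from the origin is
$L^{t,u}=\max(L^t_{\rm h},L^u_{\rm v})\ge L$. Here $L^t_{\rm h}$ is the maximum over paths
using no edge of the vertical axis, and $L^u_{\rm v}$ is defined symmetrically. The first
increases with $t$ and the second decreases with $u$.

The model $L^{t,t}$ is stationary \cite{Seppa,BEGG}. Indeed, a cell transmits the pairs of
increments $(1,0)$ and $(0,1)$ unchanged, turns $(1,1)$ into $(0,0)$, and turns $(0,0)$
into $(1,1)$ with probability $p$. The odds $se^t$ and $se^{-t}$ have product $p$, so the
product measure is preserved. By induction, the increments along any down-right path are
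independent, have the same laws as on the axes, and are independent of the $\eta$'s above
the path. In particular $\la L^{t,t}(P)\ra=\mu_P(t)$, and so $\la L(P)\ra\le\ell(P)$.

We use the analogue of an identity of Rains \cite{Rains} and of Emrah, Janjigian and
Sepp\"al\"ainen \cite{EJS}:
\be
\big\la e^{(u-t)L^{t,u}(P)}\big\ra=\exp\int_t^u\mu_P(v)\,dv .
\label{ejs}
\ee
To prove it, split $L^{t,u}(P)$ into the increments along the bottom and right sides of
the rectangle. The bottom increments give the factor $e^{x[\psi(u)-\psi(t)]}$ and tilt the
parameter $t$ to $u$. The tilted model is stationary, so the right side gives
$e^{y[\psi(-t)-\psi(-u)]}$. The next lemma follows the exit point argument of \cite{EJS}.

\begin{lemma}\label{lem:exit}
If $x,y\ge1$ and $Y=d_t(P)>0$, then, with $\alpha,\omega$ taken at $t$,
\be
\Prob\big(L^t_{\rm h}(P)\ge L^t_{\rm v}(P)\big)\le
\exp\Big[-\frac1C\min\Big(Y,\frac{Y^3}{(x\alpha\omega)^2}\Big)\Big].
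\ee
The same holds with the two axes exchanged.
\end{lemma}

\begin{proof}
Let $0<\lambda\le1$. On the event in question, $L^{t+\lambda,t}$ and
$L^{t+\lambda,t+2\lambda}$ both equal $L_{\rm h}^{t+\lambda}$. Its indicator is thus at
most $\exp[\frac\lambda2(L^{t+\lambda,t+2\lambda}-L^{t+\lambda,t})]$. By the
Cauchy--Schwarz inequality and \eq{ejs}, the square of its probability is at most
$\exp\int_0^\lambda\!\int_0^\lambda\mu_P'(t+u+v)\,du\,dv$. For $0\le u\le2\lambda$,
$$
-\mu_P'(t+u)=\beta(t+u)[y-x\kappa(t+u)]\ge
\frac{\beta(t+u)}{\beta(t)}\,(Y-C\lambda x\alpha\omega).
$$
Choose $\lambda=\min[1,Y/(2Cx\alpha\omega)]$.
\end{proof}

Now rotate the stationary model by $180^\circ$, so that its axes run left and down from a
point $Q$. Stationarity makes these models consistent as $Q$ varies. Kolmogorov's
extension theorem gives an additive field $U^t(u,v)$ on $\mathbb Z^2$, jointly translation
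invariant with $\eta$, such that $U^t(\cdot,Q)$ is a rotated stationary model for every
$Q$. In particular $U^t(0,P)$ has the law of $L^{t,t}(P)$, and $U^t(u,v)\ge L(u\to v)$.
Fields with different $t$ are taken conditionally independent given $\eta$.

From each $z$ there is a step $z\to z'$ of weight $U^t(z,z')$. Choose one by a fixed order
of priority. Following these steps produces an infinite path, the {\it $t$--ray} from $z$.
Between any two of its vertices it is a geodesic of weight $U^t$. Two $t$--rays merge when
they meet, and hence never cross.

\begin{lemma}\label{lem:ray}
Let $Q\in\Cone$, $t=t_Q$, $0<\lambda\le T$ and $\lambda\sigma(Q)^3\ge n^\eps$. Except with
probability $Ce^{-\lambda^3\sigma(Q)^3/C}+Cn^{-100}$, every vertex $z$ of the $t$--ray
from the origin with $Q_1\le z_1\le Tn$ satisfies
$\kappa(t-\lambda)<z_2/z_1<\kappa(t+\lambda)$.
\end{lemma}

\begin{proof}
We use dyadic chaining, as in \cite{BSS,BF}. Let $\delta_j$ be the value of $d_t$ at the
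highest vertex of the ray in column $j$, and let $m_j=\max_{0\le i\le j}\delta_i$. Suppose
that the ray reaches row $y$ at a column $\le j$. Continued along that row, it is an
optimal path of the rotated model with $Q$ replaced by $(j+1,y)$, and it uses no vertical
boundary edge. Lemma~\ref{lem:exit} therefore gives, for $j\ge1$ and $Y\ge0$,
\be
\Prob(\delta_j>Y)\le Ce^{-Y^3/C(j\alpha\omega)^2}+Ce^{-Y/C}.
\label{onecol}
\ee
If $\delta_j\le Y'$, then from column $j$ on the ray stays weakly below the ray started at
the highest site of that column with $d_t\le Y'$. By translation invariance,
$$
\Prob(m_{2j}>Y+Y')\le\Prob(\delta_j>Y')+2\Prob(m_j>Y).
$$
Let $j$ be a power of $2$ and $Y\ge1$. Iterate this inequality, allowing the deviation
$Y/[4(l+1)^2]$ at scale $j/2^l$, and finish with $m_1\le\delta_1+1/4$. At that scale
\eq{onecol} enters with a factor $O(2^l)$, and its first exponent is multiplied by a
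quantity of order $4^l/(l+1)^6$. Summation gives
\be
\Prob(m_j>Y)\le Ce^{-Y^3/C(j\alpha\omega)^2}+Cj\,e^{-Y/C\ln^2(2j)},
\label{chain}
\ee
which extends to all $j\ge1$ by monotonicity. A vertex with $z_1\le j$ and $d_t(z)<-Y$ has
$z_2\le\kappa j$. Such vertices are controlled by \eq{chain} with the axes exchanged and
$j$ replaced by $\lceil\kappa j\rceil$; note that $\kappa j\beta=j\alpha$.

The hypothesis forces $Q_1,Q_2\ge1$, so $\kappa\le Tn$. A vertex with
$2^iQ_1\le z_1\le2^{i+1}Q_1$ that violates the conclusion has
$|d_t(z)|\ge2^i\lambda\sigma(Q)^3/C$. Apply the two bounds with
$j=\lceil2^{i+1}Q_1\rceil$ and sum over the $O(\ln n)$ values of $i$.
\end{proof}

\subsection{Moments of the height}

The proof of the next lemma uses comparison with stationary states, a method going back to
\cite{CaGr,BCS}.

\begin{lemma}\label{lem:mom}
If $\sigma^3=\sigma(P)^3\ge n^\eps$ and $1\le\xi\le\sigma^2$, then
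\be
\Prob\big(|L(P)-\ell(P)|>C\xi\sigma\big)\le Ce^{-\xi^{3/2}/C}+Cn^{-100},
\label{tail}
\ee
and $\|L(P)-\ell(P)\|_4\le C\sigma$. If $\sigma^3<n^\eps$, then
$\|L(P)-\ell(P)\|_4\le Cn^\eps$.
\end{lemma}

\begin{proof}
Put $t=t_P$ and $\lambda=\sqrt\xi/\sigma$, so that $\lambda^2\sigma^3=\xi\sigma$ and
$\lambda^3\sigma^3=\xi^{3/2}$. By \eq{ejs} and \eq{quad},
$\la e^{\lambda L}\ra\le\exp(\lambda\ell+C\lambda^3\sigma^3)$. This gives the upper tail.
For the lower tail let $t_1=t-2\lambda$ and $t_2=t+\lambda$. Each of the following four
statements fails with probability at most the right side of \eq{tail}.

(i) $U^{t_1}(0,P)\ge\ell-\xi\sigma$. By Lemma~\ref{lem:exit} we may assume
$L_{\rm h}^{t-\lambda}<L_{\rm v}^{t-\lambda}\le L_{\rm v}^{t_1}$ at $P$. Then
$L^{t_1,t_1}\ge L_{\rm v}^{t_1}=L^{t-\lambda,t_1}$. By \eq{ejs},
$\la\exp(-\lambda L^{t-\lambda,t_1})\ra\le e^{-\lambda\ell}$, and Markov's inequality
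applies.

(ii) The $t_1$--ray from the origin enters column $x$ at a site $z=(x,j)$ with
$0<y-j\le C\lambda\sigma^3/\beta(t)$. This is Lemma~\ref{lem:ray}. For this site,
$L(z)=U^{t_1}(0,P)-U^{t_1}(z,P)$.

(iii) $L(P)-L(z)\ge L^{t_2,t_2}(P)-L^{t_2,t_2}(z)$ for all $z$ below $P$ in its column. By
Lemma~\ref{lem:exit} we may assume that an optimal path for $L^{t_2,t_2}(P)$ uses no edge
of the vertical axis. It meets a geodesic from $0$ to $z$ at or after its last vertex on
the horizontal axis. Exchanging the final parts of the two paths proves the inequality.

(iv) $U^{t_1}(z,P)-[L^{t_2,t_2}(P)-L^{t_2,t_2}(z)]\le C\xi\sigma$ for all $z$ in the range
of (ii). As a function of $y-j$, each term is a Bernoulli random walk with step variance at
most $C\beta(t)$. The drifts differ by at most $C\lambda\beta(t)$, which contributes
$C\xi\sigma$. By Bernstein's maximal inequality, each walk stays within $\xi\sigma$ of its
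mean, except with probability $2e^{-\lambda^3\sigma^3/C}$.

Together these give $L(P)\ge\ell-C\xi\sigma$. The moment bound follows from \eq{tail} and
$|L-\ell|\le Tn$.

Now let $\sigma^3<n^\eps$ and, say, $y\le x$. Choose constants $C_2\gg C_1\gg1$. Since
$|\mu_P'|\le\mu_P$, Eq.~\eq{ejs} with $u=t+1$ gives $\la e^{L}\ra\le\exp(e\ell)$. This
settles the case $\ell\le C_2n^\eps$. Otherwise $y-\ell\le C_1n^\eps$ by \eq{size}.
Decrease $x$ to a value $x^*\ge y$ for which
$y-\ell(x^*,y)\in[C_1n^\eps,C_1n^\eps+1]$. By \eq{size},
$n^\eps\le\sigma(x^*,y)^3\le Cn^\eps$. The claim follows from the first part and
$0\le y-L(P)\le y-L(x^*,y)$.
\end{proof}

\subsection{Decay of the correlations}

Geodesics to points in different directions share only a short initial part. Splitting off
such a part is familiar from work on time correlations \cite{FO,BG}, and localization was
used to bound the Airy$_1$ covariance in \cite{BBF}.

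\begin{lemma}\label{lem:cov}
Let $P=(x,y)$ and $P'=(x',y')$ be lattice points of $\Cone$ with $|t_P-t_{P'}|\le T$,
$1/T\le x/x'\le T$ and $\sigma^3=\sigma(P)^3\ge n^\eps$. Then
\be
0\le\Cov\big(L(P),L(P')\big)\le C\sigma^2\big(1+\sigma|t_P-t_{P'}|\big)^{-4/3}.
\label{cov}
\ee
\end{lemma}

\begin{proof}
Both heights are increasing functions of $\eta$, so the Harris inequality gives the lower
bound. We have $\sigma(P')\asymp\sigma$, and we may assume $t_P=t$, $t_{P'}=t+\Delta$ with
$\Delta\ge0$. Put $r=\sigma\Delta$. For bounded $r$, Lemma~\ref{lem:mom} suffices. For
large $r$ set
$$
k=\lfloor x/r^2\rfloor,\qquad v=(k,\lfloor\kappa(t)k\rfloor),\qquad
v'=(k,\lceil\kappa(t+\Delta)k\rceil).
$$
Then $k\le\min(x,x')/2$, and $\sigma_k=\sigma(v)$ satisfies
$\sigma_k^3\asymp\sigma^3/r^2\ge\sigma/T^2$. Write
$$
L(P)=X+D,\quad X=L(v\to P),\qquad L(P')=X'+D',\quad X'=L(v'\to P').
$$

{\it The outer parts decouple.} Let $\mathcal R_-$ and $\mathcal R_+$ be the sets of sites
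with $z_1>k$ for which $z_2/z_1<\kappa(t+\Delta/2)$ and $z_2/z_1\ge\kappa(t+\Delta/2)$,
respectively. Apply Lemma~\ref{lem:ray} to the $(t+\Delta/4)$--ray from the origin, with
$Q_1=k$ and $\lambda=\Delta/4$. Here $\lambda\sigma(Q)^3\asymp\sigma/\Delta$ and
$\lambda^3\sigma(Q)^3\asymp r$. Since $r\le Cn^{1/3}$, the exceptional probability is at
most $Cr^{-8}$. Outside this event the ray passes above $v$ and $P$ and below
$\mathcal R_+$. Any excursion of a geodesic above the ray can be replaced by a piece of the
ray. Hence there are geodesics from $0$ to $P$ and from $v$ to $P$ that avoid
$\mathcal R_+$.

Resample $\eta$ on $\mathcal R_+$, and call the new values $\tilde L(P)$ and $\tilde X$.
They have the same laws as $L(P)$ and $X$. They are equal to them whenever such geodesics
exist in both environments. H\"older's inequality and Lemma~\ref{lem:mom} give
$$
\|L(P)-\tilde L(P)\|_2+\|X-\tilde X\|_2\le C\sigma r^{-2}.
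$$
The same argument applies to $L(P')$ and $X'$, with the $(t+3\Delta/4)$--ray and an
independent resampling on $\mathcal R_-$. Of the original variables, $\tilde X$ uses only
those in $\mathcal R_-$. It is therefore independent of $(\tilde L(P'),\tilde X')$.
Likewise $\tilde X'$ is independent of $\tilde L(P)$. Thus $\Cov(X,L(P'))$,
$\Cov(L(P),X')$ and $\Cov(X,X')$ are all $O(\sigma^2r^{-2})$, and
\be
\Cov\big(L(P),L(P')\big)=\Cov(D,D')+O(\sigma^2r^{-2}).
\label{split}
\ee

{\it The initial parts fluctuate little.} Concatenation of paths gives $D\ge L(v)$, and
$\|L(v)-\ell(v)\|_2\le C\sigma_k$. For an upper bound put $\lambda=1/\sigma_k$ and
consider the $(t\pm\lambda)$--rays from $v$. We have $\lambda^3\sigma^3\asymp r^2$. By
Lemma~\ref{lem:ray} with $Q_1=x-k$ and width $\lambda/2$, these rays pass on opposite
sides of $P$, except with probability $Cr^{-8}$.

A geodesic from $0$ to $P$ enters the rectangle spanned by $v$ and $P$ through its left or
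bottom side. It must then meet one of the two rays, say the one with parameter $u$, at a
vertex $z$. Since $X\ge L(v\to z)+L(z\to P)$,
$$
D\le L(z)-L(v\to z)\le U^u(0,z)-U^u(v,z)=U^u(0,v).
$$
Now $L^{u,u}\le\max(L^{u,u+\lambda},L^{u-\lambda,u})$. Eqs.~\eq{ejs} and \eq{quad} thus
give $\la\exp\lambda[U^u(0,v)-\ell(v)]\ra\le C$ for both $u=t\pm\lambda$. On the
exceptional event we use $\|D-\ell(v)\|_4\le C\sigma$, which follows from
Lemma~\ref{lem:mom} and $\ell(P)=\ell(v)+\ell(P-v)+O(1)$. Altogether,
$$
\|D-\ell(v)\|_2\le C\sigma_k+C\sigma r^{-2}\le C\sigma r^{-2/3}.
$$
The same holds for $D'$. Substitution into \eq{split} proves \eq{cov}.
\end{proof}

\section{Expected length of the Longest Common Subsequence and the two--point limit}
\label{sect:lcs}

\subsection{Saddle point estimate}

To center $N_c$ explicitly we need $\la L(P)\ra$ with an error well below $n^{1/6}$. The
following calculation is of a standard kind. We include it because the estimate must be
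uniform in $p$ and in the direction.

\begin{lemma}\label{lem:saddle}
For integers $a,b\ge1$ and $h\ge0$, in the notation of \eq{ab},
\be
\Big|\Prob(G(a,b)\le h)-F_{\rm TW}\Big(\frac{h-g}{\sigma_G}\Big)\Big|\le C\sigma^{-1+\eps}.
\ee
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is large. Put $\Lambda=\sigma^{\eps/7}$. The variable $G(a,b)$
is the first row of a Schur measure, so by \cite{Joh,BO} its distribution function is
$\det(1-\mathsf K)$ on $\{h,h+1,\dots\}$, where
$$
\mathsf K(i,j)=\sum_{l\ge1}\phi_{a,b}(i+l)\,\phi_{b,a}(j+l),\qquad
\phi_{a,b}(k)=\oint_{|z|=1}\frac{F(z)\,dz}{2\pi i\,z^{k+1}},\qquad
F(z)=\frac{(1-s/z)^a}{(1-sz)^b}.
$$
Let $f=\ln F-g\ln z$ and $z_c=\sqrt{x/y}$. Then
$$
f'(z)=\frac{sy(z-z_c)^2}{z(z-s)(1-sz)},\qquad
\sigma_G^3=\frac{sx}{(z_c-s)(1-sz_c)},\qquad (1-s/z_c)(1-sz_c)=q\varrho .
$$
Both factors in the last product lie in $[q\varrho,1]$. In the variable
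$\zeta=\sigma_G\ln(z/z_c)$ we therefore have
\be
f(z)-f(z_c)=\zeta^3/3+O(|\zeta|^4/\sigma)\qquad(|\zeta|\le\sigma/C).
\label{cubic}
\ee
Put $\hat\phi(k)=\sigma_Gz_c^k\phi_{a,b}(k)/F(z_c)$ and $\xi=(k-g)/\sigma_G$. We claim that
\be
|\hat\phi(k)-\Ai(\xi)|\le C\Lambda^5\sigma^{-1}e^{-\xi/\Lambda}
\qquad(k\ge1,\ \xi\ge-\Lambda).
\label{airy}
\ee

There is no residue at infinity. We can therefore integrate over the clockwise circle
$z=1/s-\rho e^{-i\theta}$, $|\theta|\le\pi$, whose leftmost point is
$z_0=1/s-\rho=z_ce^{1/(\Lambda\sigma_G)}$. On this circle $|1-sz|$ is constant, and
$|z-s|^2=(z_0-s)^2+qv$ with $v=|z|^2-z_0^2\ge0$. Define $k_0$ by
$a+k_0=aq/(1-s/z_0)^2$. Since $(1-s/z_0)^2\le q$,
$$
2\,\partial_v\ln|F(z)z^{-k_0}|=\frac{aq}{(z_0-s)^2+qv}-\frac{a+k_0}{z_0^2+v}\le0 .
$$
Thus $|F(z)z^{-k_0}|$ is largest at $z_0$.

If $z_0$ were equal to $z_c$ we would have $k_0=g$. Differentiating in $\ln z_0$ gives
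$g-k_0\asymp E:=\sigma_G^2(1-sz_c)/\Lambda$. Since
$E\ge q\sigma\sigma_G/\Lambda\gg\Lambda\sigma_G$, we have $k-k_0\ge E/C$. In terms of the
scaled arc length $u=\sigma_G\rho\theta/z_0$, we have $|d\zeta|\le du$ and
$|z|^2/z_0^2\ge1+u^2/(C\Lambda E)$. The integrand of
$\hat\phi(k)=\frac1{2\pi i}\oint e^{f(z)-f(z_c)-\xi\zeta}d\zeta$ is therefore at most
\be
Ce^{-\xi/\Lambda}\Big(1+\frac{u^2}{C\Lambda E}\Big)^{-E/C}
\le Ce^{-\xi/\Lambda}\Big(1+\frac{u^2}{C\Lambda^2}\Big)^{-\Lambda/C}.
\label{descent}
\ee
The part $|u|>\Lambda$ contributes $O(e^{-\xi/\Lambda-\Lambda/C})$.

On the remaining arc $\zeta=1/\Lambda+iu+O(u^2/\sigma)$. By \eq{cubic} and \eq{descent},
replacing $f(z)-f(z_c)$ by $\zeta^3/3$ costs $O(\Lambda^5\sigma^{-1}e^{-\xi/\Lambda})$.
The ends of the arc have real part in $[1/\Lambda,2/\Lambda]$. Adding vertical half-lines
at these ends completes the Airy integral and costs $O(e^{-\xi/\Lambda-\Lambda/C})$. This
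proves \eq{airy}. It holds equally with $a$ and $b$ exchanged, which inverts both $z_c$
and $F(z_c)$.

Now let $\xi=(h-g)/\sigma_G\ge-\Lambda$. After conjugation by $z_c^i$, the determinant
equals $\det(1-\mathsf H\tilde{\mathsf H})$ on $L^2(0,\infty)$. Here
$\mathsf H(u,v)=\hat\phi(h+1+\lfloor\sigma_Gu\rfloor+\lfloor\sigma_Gv\rfloor)$, and
$\tilde{\mathsf H}$ has $a,b$ exchanged. Also $F_{\rm TW}(\xi)=\det(1-\mathsf A^2)$, where
$\mathsf A(u,v)=\Ai(\xi+u+v)$ and $0\le\mathsf A^2\le1$ \cite{TW}.

For $v\ge-2\Lambda$ we have $|\Ai(v)|\le Ce^{-v/\Lambda}$ and
$|\Ai'(v)|\le C\Lambda e^{-v/\Lambda}$. Hence the Hilbert--Schmidt norm of $\mathsf A$ is
at most $C\Lambda$. By \eq{airy}, those of $\mathsf H-\mathsf A$ and
$\tilde{\mathsf H}-\mathsf A$ are at most $C\Lambda^6/\sigma$. So
$\mathsf E=\mathsf H\tilde{\mathsf H}-\mathsf A^2$ has trace norm
$\delta\le C\Lambda^7/\sigma$.

For $0\le\theta\le1$, the $j$th singular value of $1-\mathsf A^2-\theta\mathsf E$ is at
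most $1$ plus that of $\mathsf E$. The derivative of its determinant in $\theta$ is thus
bounded by $\delta e^\delta$. This proves the lemma for $\xi\ge-\Lambda$. For smaller
$\xi$ it follows from monotonicity in $h$ and the left tail of $F_{\rm TW}$.
\end{proof}

\subsection{The expected length}

\begin{lemma}\label{lem:mean}
For every lattice point $P$, $|\la L(P)\ra-\ell(P)-\la\chi\ra\sigma(P)|\le Cn^\eps$.
\end{lemma}

\begin{proof}
If $\sigma^3<n^\eps$, use Lemma~\ref{lem:mom}. Otherwise take an integer $h$ with
$|h-\ell|\le\sigma^{1+\eps}$, and put $z=(x-h,y-h)$. By \eq{size}, $h\ge0$, and the
coordinates of $z$ differ from $x-\ell$ and $y-\ell$ by relative amounts
$O(|h-\ell|/\sigma^3)$. The same is then true of all the quantities in \eq{ab}. The
function $h-g(x-h,y-h)$ vanishes at $h=\ell$ and has derivative $1/\varrho$. Hence
\be
\frac{h-g(z)}{\sigma_G(z)}=\frac{h-\ell}{\sigma}
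\Big[1+O\Big(\frac{|h-\ell|}{\sigma^3}\Big)\Big].
\label{convert}
\ee
By \eq{map} and Lemma~\ref{lem:saddle},
$\Prob(L(P)\le h)=F_{\rm TW}((h-\ell)/\sigma)+O(\sigma^{-1+\eps})$. Sum over these $h$ to
compute the mean. The errors add up to $O(\sigma^{2\eps})=O(n^\eps)$. Replacing the sum by
an integral costs $O(1)$, and by \eq{tail} so does the restriction on $h$.
\end{proof}

\subsection{The two--point limit}

For $z=(a,b)$ write $t(z)=\frac12\ln(b/a)$, and let
$\sigma_n(t)=\sigma(n,n\kappa(t))$. We use two known theorems on the polymer, stated in
our variables.

(A) \cite[Theorem 1.1]{DNV}. Let $p,a,b$ vary so that $a$, $b$ and $abp/q$ tend to
infinity. At fixed $b$, the process
$[G-g](a+\lfloor2au/\sigma\rfloor,b)/\sigma_G$ converges in distribution to
$\mathcal A(u)$, uniformly on compact sets of $u$. The horizontal and vertical scales in
\cite{DNV} are the cube roots of $2g'(1+g')/g''^2$ and $[g'(1+g')]^2/(-2g'')$, with
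derivatives in $a$. By \eq{ab} these equal $2a/\sigma$ and $\sigma_G$.

(B) \cite{DV}. For fixed $p$ and a fixed direction $t$, the rescaled polymer energies
converge in distribution to the directed landscape, uniformly on compact sets. In
particular, if $(a+g(z))/n\to R>0$ and $\sigma_n(t)[t(z)-t]\to u$, then
$\varrho\,[G(z)-g(z)]/\sigma_n(t)\to\mathfrak h(u,R)$, jointly for finitely many such
sequences $z$. The scale factors are those identified by (A) at $R=1$.

Both limits are symmetric under $u\to-u$.

\begin{lemma}\label{lem:two}
Let $P,P'$ be sequences of lattice points of $\Cone$, with $t_P$ bounded and
$\sigma^3=\sigma(P)^3\ge n^\eps$.

(a) If $x'/x\to1$ and $\sigma(t_{P'}-t_P)\to u$, then
$\Cov(L(P),L(P'))/\sigma^2\to\Cov(\mathcal A(0),\mathcal A(u))$. Here $p$ may vary.

(b) Let $p$ and $t$ be fixed, and let $P$ stay within bounded distance of the half-line of
slope $\kappa(t)$. If $x/n\to R>0$, $x'/n\to R'>0$ and $\sigma_n(t)(t_{P'}-t)\to u$, then
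$\Cov(L(P),L(P'))/\sigma_n(t)^2\to\Cov(\mathfrak h(0,R),\mathfrak h(u,R'))$.
\end{lemma}

\begin{proof}
By the fourth moment bound of Lemma~\ref{lem:mom}, joint convergence in distribution is
enough. For $h=\lfloor\ell+\xi\sigma\rfloor$ and $z=P-(h,h)$, Eqs.~\eq{map} and
\eq{convert} turn the event $L(P)\le h$ into $G(z)\le g(z)+(\xi+o(1))\sigma_G(z)$.
Moreover $t(z)=t_P+O(\sigma^{-2})$. Define $z'=(a',b')$ from $P'$ in the same way. Part
(b) now follows from (B). The hypotheses of (A) hold because $\sigma\to\infty$, so part (a)
follows when $b=b'$.

To bring $z$ and $z'$ to a common row we use slow decorrelation \cite{CFP}. Choose
$\delta\to0$ with $\delta\sigma^3\to\infty$ and $\delta\ge2|b'/b-1|$. Let $z_*$ be the site
of row $\lfloor(1-\delta)b\rfloor$ nearest to the segment from $0$ to $z$. Then
$G(z)\ge G(z_*)+\tilde G$, where $\tilde G$ has the law of $G(z-z_*)$. Also
$g(z)=g(z_*)+g(z-z_*)+O(1)$. By Lemma~\ref{lem:saddle}, $\tilde G-g(z-z_*)=o(\sigma_G)$ in
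probability.

Thus the normalized energy at $z$ is at least the one at $z_*$, up to $o(1)$ in
probability. Both tend in law to $\chi$. Taking the mean of a bounded, smooth, strictly
increasing function of each shows that their difference tends to zero in probability. Move
$z'$ to the same row in this way and apply (A).
\end{proof}

By \eq{cov}, the limiting covariances are nonnegative and $O((1+|u|)^{-4/3})$. Hence $K$ is
bounded on compact subsets of $(0,\infty)^2$. The integrand of $\mathcal I$ is continuous
and positive at $u=0$, so $0<\mathcal I<\infty$.

\section{Statistics of corners}
\label{sect:corners}

We treat together the square with $p=p_n\le p_0$ and finitely many rectangles with fixed
$p$. In the second case the constants may also depend on $p$ and on the rectangles.

\subsection{The mean}

Take the mean of \eq{key} and apply Lemma~\ref{lem:mean} to the $O(n)$ terms of $S$. Along
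a side, $\ell$ is monotone and $\sigma$ has a bounded number of monotone pieces. Replacing
their sums by integrals costs $O(n)$. This gives the $n^{4/3}$ term of \eq{mean2}, an error
$O(pn^{1+\eps})$, and the following coefficient of $n^2$:
$$
\frac pq\Big[xy-\int_0^x\ell(u,y)\,du-\int_0^y\ell(x,u)\,du\Big]
=\int_0^x\!\!\int_0^y\frac pq\,(1-\partial_1\ell-\partial_2\ell).
$$
By \eq{shape} the integrand is $\rho_c$, and its integral over the unit square is $A$.
Finally,
$$
2\int_p^1\sigma(1,\kappa)\,d\kappa=\frac{4s^{1/3}}{q}\,J_{2/3},
$$
which gives $B$. This proves \eq{mean} and \eq{mean2}.

\subsection{The variance of the boundary sum}

Fix $\eps=1/20$, and put
$$
\sigma_0=(sn)^{1/3},\qquad\Omega=n\,\sigma_0^{1/2}.
$$
On $\partial$ we have $\sigma\le C\sigma_0$. The length of $\partial$ per unit of $t$ is
$2\sigma^3/\beta$ on the right column and $2\sigma^3/\alpha$ on the top row. Call it
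$\nu_n(t)$. Then $8\sigma^3\le\nu_n(t)\le Cne^{-|t|}$. For the square this bound is uniform
in $p$, since the right column has $t\le0$ and $\nu_n=n\,d\kappa/dt$, and the top row is
symmetric to it.

Consider the sites of $\partial$ with $\sigma^3\ge n^\eps$ and $t_P\in[i,i+1]$. There are
at most $Cne^{-|i|}$ of them, and their abscissas and values of $\sigma$ are comparable. A
$t$--interval of length $1/\sigma$ contains at most $Cne^{-|i|}/\sigma$ of them. By
Lemma~\ref{lem:cov}, the sum of their heights has variance at most
$$
Cne^{-|i|}\sum_{j\ge0}\frac{ne^{-|i|}}{\sigma}\,\frac{\sigma^2}{(1+j)^{4/3}}
\le Ce^{-2|i|}\Omega^2 .
$$
By Lemma~\ref{lem:mom}, the sites with $\sigma^3<n^\eps$ contribute at most $Cn^{1+\eps}$
to the standard deviation. The triangle inequality gives, for every $p\le p_0$,
\be
\sqrt{\Var S}\le C\Omega+Cn^{1+\eps}.
\label{rough}
\ee

In the rest of this subsection and in the next one we assume $p\ge1/n$. Then
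$\sigma_0^3\ge n^{1/2}$ and $n^{1+\eps}=o(\Omega)$. Let $S_\tau$ be the part of $S$ with
$P\in\Cone$ and $|t_P|\le\tau$. The same estimates give
\be
\sqrt{\Var(S-S_\tau)}\le(Ce^{-\tau}+o(1))\,\Omega,
\label{cut}
\ee
with $C$ independent of $\tau$. For fixed $\tau$, all sites of $S_\tau$ have
$\sigma\asymp\sigma_0$, and $\nu_n\asymp n$.

Write $\Cov(S_\tau,S'_\tau)$, for two rectangles, as an integral over $t$ and $u$. Here $P$
is the site of the first boundary nearest to the direction $t$, and $P'$ is the site of the
second nearest to the direction $t+u/\sigma_n(t)$. By Lemma~\ref{lem:cov} the integrand is
at most $C_\tau\Omega^2(1+|u|)^{-4/3}$. Lemma~\ref{lem:two} gives its pointwise behavior.
For the square we use part (a), along subsequences on which $p$ converges. Dominated
convergence yields
$$
\Cov(S_\tau,S'_\tau)=\int_{-\tau}^{\tau}\nu_n\,\nu_n'\,\sigma_n(t)\,K(R,R')\,dt+o(\Omega^2).
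$$
The integral over $|t|>\tau$ is $O(e^{-2\tau}\Omega^2)$, so \eq{cut} allows us to let
$\tau\to\infty$. Up to rounding of the sides, $\nu_n\,dt=n\nu\,d\kappa$. Moreover,
$$
\sigma(1,\kappa)\,\frac{d\kappa}{dt}=\frac{2s^{1/3}}{q^2}\,\kappa^{1/3}
\big[(\sqrt\kappa-s)(1-s\sqrt\kappa)\big]^{5/3}.
$$
Hence $(p/q)^2\Cov(S,S')$ equals $n^{7/3}$ times \eq{field}, up to $o(p^2\Omega^2)$.

For the square, the two sides contribute equally. On the right column $\nu=R=1$ and
$K=\mathcal I$. The substitution $\kappa=w^2$ gives
\be
(p/q)^2\Var S=(1+o(1))\,Vn^{7/3},\qquad Vn^{7/3}\asymp p^2\Omega^2 .
\label{varS}
\ee

\subsection{The Gaussian limit}

We use Newman's argument \cite{Newman} in the following form. Say that $\bar f$ dominates
$f$ if both $\bar f+f$ and $\bar f-f$ are increasing functions of $\eta$. Suppose that
$\bar f_1,\bar f_2$ dominate $f_1,f_2$. Adding in pairs the Harris inequalities
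$\Cov(\bar f_1\pm f_1,\bar f_2\pm f_2)\ge0$ gives
$|\Cov(f_1,f_2)|\le\Cov(\bar f_1,\bar f_2)$. Since $\bar f$ also dominates $\cos f$ and
$\sin f$,
\be
\big|\la e^{i(f_1+f_2)}\ra-\la e^{if_1}\ra\la e^{if_2}\ra\big|\le4\Cov(\bar f_1,\bar f_2).
\label{newman}
\ee

Fix $\tau$, on which the constants may now depend. Let $Z$ be a fixed linear combination of
the variables $(S_\tau-\la S_\tau\ra)/\Omega$ of the different rectangles. Cut
$[-\tau,\tau]$ into intervals of length $\asymp(\ln n)/\sigma_0$, and split $Z=\sum_jZ_j$
accordingly. Replacing the coefficients by their absolute values gives dominating functions
$\bar Z$ and $\bar Z_j$.

Let $t_P$ be at distance $d/\sigma_0$ from the nearer end of its interval. By \eq{cov}, the
covariances of $L(P)$ with the heights in all other intervals add up to at most
$Cn\sigma_0(1+d)^{-1/3}$. Summing over $P$ and dividing by $\Omega^2=n^2\sigma_0$, we get
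$$
\sum_{j\ne j'}\Cov(\bar Z_j,\bar Z_{j'})\le C(\ln n)^{-1/3}.
$$
Thus $\sum_j\Var Z_j=\Var Z+o(1)$. Repeated use of \eq{newman} shows that the
characteristic function of $Z$ differs by $o(1)$ from that of a sum of independent copies
of the $Z_j$.

Each $Z_j$ has $O(n\ln n/\sigma_0)$ terms, so Lemma~\ref{lem:mom} gives
$\|Z_j\|_4\le C\sigma_0^{-1/2}\ln n$. Therefore
$$
\sum_j\la Z_j^4\ra\le C(\ln n)^3/\sigma_0\to0 .
$$
By Lyapunov's theorem, $Z$ is asymptotically Gaussian. Letting $\tau\to\infty$ with
\eq{cut}, we conclude that the variables $(S-\la S\ra)/\Omega$ are jointly asymptotically
Gaussian, with the covariances found above.

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{th2}]
Since $\|M\|_2=O(n)$, the term $M/q$ in \eq{key} is negligible on the scale $n^{7/6}$. This
gives the Gaussian limit with covariance \eq{field}. For the point $P$ of the theorem,
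Lemma~\ref{lem:cov} gives
$\Cov(L(P)/\sigma(P),\bar Z)\le Cn/\Omega\to0$. Asymptotic independence follows from
\eq{newman} and \eq{cut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
The error $pn^{1+\eps}$ in \eq{mean} is $o(sn)$ when $p\le1/n$ and $o(p\Omega)$ when
$p\ge1/n$. We may therefore center $N_c$ at its mean. It is enough to prove \eq{clt} along
subsequences on which $p$ converges and stays on one side of $1/n$.

If the limit of $p$ is positive, both $M$ and the term $pn^2$ are negligible. The result
then follows from \eq{key}, \eq{varS} and the Gaussian limit of $S$.

Suppose that $p\to0$. Let $W=\sum_z(\eta_z-p)$, summed over the square. The number of sites
that are not free is at most $n^2-N_e=S$, and $\la S\ra\le\sum_\partial\ell\le Csn^2$.
Orthogonality of martingale differences gives
$$
\la(M-W)^2\ra\le p\la S\ra=o(pn^2).
$$
So $M$ can be replaced by the centered binomial variable $W$. Since $pn^2\to\infty$, the
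variable $W/(sn)$ tends to $\mathcal N(0,1)$, and its variance tends to $1$. If $p\le1/n$,
then \eq{rough} gives $p\sqrt{\Var S}=o(sn)$ and $Vn^{7/3}=o(pn^2)$, and we are done.

Let $p\ge1/n$. Call a match pivotal if its removal lowers $L(P)$. A pivotal match lies on
every geodesic to $P$, so there are at most $L(P)$ of them. Conditioning on the other
variables shows that $\Cov(\eta_z,L(P))=q\Prob(z\text{ is a pivotal match})$. Hence
$$
0\le\Cov\Big(\frac W{sn},\frac{S_\tau}\Omega\Big)
\le\Cov\Big(\frac W{sn},\frac S\Omega\Big)
\le\frac{\la S\ra}{sn\,\Omega}\le C\sigma_0^{-1/2}\to0 .
$$
By \eq{newman}, the two asymptotically Gaussian variables $W/(sn)$ and
$(S-\la S\ra)/\Omega$ are asymptotically independent. Their contributions to the variance
in \eq{key} add, which proves \eq{clt}.
\end{proof}

\section{Conclusion}
\label{sect:concl}

We have determined the limit law of the number of nucleation centers in the Bernoulli
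Matching model. The identity \eq{key} splits it into a martingale and a sum of heights
along the boundary. The mean of that sum confirms the density found in \cite{MMN} and adds
a Tracy--Widom correction. The martingale accounts for the Poissonian variance $pn^2$ at
large $c$. The heights contribute $Vn^{7/3}$, which dominates for every fixed alphabet.

Several questions remain open. We have no closed form for $\mathcal I$ or for $K(R,R')$.
The exponent $4/3$ in \eq{cov} is enough for summability, but the Airy$_2$ covariance
decays as $u^{-2}$ \cite{Widom}, and one expects the same on the lattice.
Theorem~\ref{th2} concerns finite-dimensional distributions, and we have not proved
tightness of the field. Finally, the relation $N_e=mm'-S$ holds for any array of matches,
including that of two actual random words. The rest of the argument uses independence, so
the statistics of corners in the original LCS problem is not settled here.

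\end{document}
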